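# Solving the master equation of the Rabi model with cavity damping for a nondegenerate atom at strong coupling

Claude

*Autonomous unpublished manuscript*

The Jaynes–Cummings model with counter-rotating terms and cavity damping is exactly solvable for a degenerate atom. We solve it asymptotically, with trace-norm error bounds, for a multilevel atom at any temperature whose splitting $\Delta$ is small compared with the large coupling $\lambda$. The stationary populations are proportional to the fourth powers of the eigenvalues of the coupling operator. The Liouvillian gap is asymptotic to an explicit multiple of $\Delta^2/\lambda^6$. The range $\Delta\ll\lambda$ is sharp: for two levels we derive the Landau–Zener series that corrects the gap when $\Delta\propto\lambda$. We also obtain the Wigner function at all times.

## 1. Introduction

An atom in a leaky cavity is one of the simplest open quantum systems. Two basic questions about it are which state it approaches and how long it remembers its preparation. Consider a $d$-level atom governed by

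$$\dot\rho=L\rho=\mathcal C_a\rho-i[\lambda Sx+\Delta M,\rho],\qquad x=a+a^\dagger ,\tag{1}$$

where $S,M$ are Hermitian $d\times d$ matrices and

$$\mathcal C_a\rho=-i\omega[a^\dagger a,\rho]+\kappa(\bar n+1)(2a\rho a^\dagger-\{a^\dagger a,\rho\})+\kappa\bar n(2a^\dagger\rho a-\{aa^\dagger,\rho\}).\tag{2}$$

The Rabi model has $S=\sigma_x$ and $M=\sigma_z$. At strong coupling, Eq. (1) describes engineered systems such as laser-cooled ions [1].

Ashrafi and Bazrafkan [2] solved the case $S=\sigma_x$, $\Delta=0$, $\bar n=0$; related solvable models appear in [3]. In that case $\sigma_x$ is conserved, so the loss of memory found in [2] concerns only the conditional field states. For $\Delta\neq0$, Vaaranta, Cattaneo and Muratore-Ginanneschi [4] gave the solution to second order in weak coupling. Hwang, Rabl and Plenio [1] treated the limit $\Delta\propto\lambda^2\to\infty$, and Xiao and Chen [5] studied metastability in that limit with atomic decay added.

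Strong coupling has mostly been studied with thermalizing environments. There the known results include an exponentially small gap [6], approximate Lindblad equations [7], and rate equations with Gibbs weights [8]. There are also rigorous results for fixed times [9] and for sufficiently small tunnelling [10].

In this paper we find the long-time solution of Eq. (1) for $\Delta\ll\lambda$, where $\Delta$ may greatly exceed $\omega$ and $\kappa$. The main results are Eqs. (27)–(29), (31) and (36), which to our knowledge are new. We use the standard adiabatic basis, Kato's perturbation theory [11] and the spectral picture of metastability [12]. The rates are of golden-rule type, as in [8]. Two exact moment identities allow us to justify them without expanding the evolution in $\Delta$.

Section 2 reviews the degenerate atom and Sec. 3 derives the moment identities. Section 4 introduces the adiabatic picture, and Sec. 5 solves the master equation. Sections 6 and 7 treat the two-level atom, and Sec. 8 concludes. Two relations used in the text are proved in the Appendix.

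## 2. Brief Review of the Degenerate Atom

Fix $\omega,\kappa>0$, $\bar n\ge0$, $S$ and $M$, with $d\ge2$. We assume that $S=\sum_js_j|j\rangle\langle j|$ has **distinct nonzero** eigenvalues, and that the graph with edges $M_{jk}\neq0$ is **connected**. We take $\Delta\ge1$. Since the size of $M$ is arbitrary, this includes every fixed atomic Hamiltonian with a connected graph. Put

$$N=a^\dagger a,\quad z=\kappa+i\omega,\quad \nu=2\bar n+1,\quad \delta=\frac\Delta\lambda,\quad r=\frac{\Delta^2}{\lambda^6},\quad T=\frac{10}\kappa\ln\lambda .$$

Throughout, $\delta$ is small, so $\lambda$ is large. Constants $C,c>0$ are independent of $\lambda,\Delta,t$. Operator errors are in trace norm unless stated otherwise.

Let $L_0$ be the generator at $\Delta=0$. It acts separately on each block $Y_{jk}=\langle j|Y|k\rangle$. In the thermo-entangled state representation [13,2], a block has components $\chi(\eta)=\mathrm{Tr}[Y_{jk}D(\eta)]$, where $D$ is the displacement operator. We have $[x,D(\eta)]=2\,\mathrm{Re}\,\eta\,D(\eta)$ and $\{x,D(\eta)\}=-2i\partial_uD(\eta+iu)|_{u=0}$. The equation for $\chi$ is therefore of first order, with solution

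$$\chi_t(\eta(0))=\chi_0(\eta(t))\exp\int_0^t\big[-\kappa\nu|\eta|^2+i\lambda(s_j+s_k)\mathrm{Re}\,\eta\big]du,\qquad \dot\eta=-\bar z\eta-i\lambda(s_j-s_k).\tag{3}$$

In the diagonal block $k$, this sends $D(\beta)YD(\beta)^\dagger$ to $D(\beta(t))(e^{t\mathcal C_a}Y)D(\beta(t))^\dagger$, where

$$\beta(t)=\alpha_k+(\beta-\alpha_k)e^{-zt},\qquad \alpha_k=-\frac{i\lambda s_k}{z},\qquad x_k=2\,\mathrm{Re}\,\alpha_k=-\frac{2\omega\lambda s_k}{|z|^2}.\tag{4}$$

Let $\vartheta(\beta)$ be the thermal state with occupation $\bar n$, displaced by $\beta$. The channel $e^{t\mathcal C_a}$ is pure loss followed by Gaussian noise. Pure loss brings a state within $2e^{-\kappa t}\langle N\rangle^{1/2}$ of the vacuum. Applying this to a state $\sigma$ and to $\vartheta(0)$ gives

$$\|e^{t\mathcal C_a}\sigma-\vartheta(0)\|_1\le Ce^{-\kappa t}(1+\mathrm{Tr}N\sigma)^{1/2}.\tag{5}$$

For $j\ne k$, let $\eta_*$ be the characteristic that minimizes $m=\kappa\nu\int_0^t|\eta|^2du$. Every characteristic has the form $\eta_*+\zeta e^{-\bar zu}$, and these two terms are orthogonal on $[0,t]$. Shifts of the argument of $\chi$, and phases linear in it, come from multiplying the operator by displacements on the left and right. Thus Eq. (3) is $e^{-m}e^{t\mathcal C_a}$ composed with such isometries. Explicitly,

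$$m=\frac{\kappa\nu\lambda^2(s_j-s_k)^2}{|z|^2}\left(t-\frac{|\int_0^te^{-zu}du|^2}{\int_0^te^{-2\kappa u}du}\right)\ge c\lambda^2\min(t^3,t),$$

so that

$$\|(e^{tL_0}Y)_{jk}\|_1\le Ce^{-c\lambda^{2/3}t}\|Y_{jk}\|_1 .\tag{6}$$

Define

$$\Theta_{kj}=|k\rangle\langle k|\otimes\vartheta(\alpha_j),\quad \Theta_j=\Theta_{jj},\quad p_j(Y)=\mathrm{Tr}\,Y_{jj},\quad PY=\sum_jp_j(Y)\Theta_j .$$

For $Y\ge0$ with $\mathrm{Tr}Y\le1$ and $\mathrm{Tr}NY\le C\lambda^2$, Eqs. (4)–(6) yield

$$e^{tL_0}Y=PY+O(\lambda^{-1}),\qquad t\ge T.\tag{7}$$

Call $Y$ *regular* if $\|(1+N)^mY(1+N)^m\|_1$ is finite for every $m$. The explicit semigroup above is strongly continuous in each of these norms, and $\Delta[M,\cdot]$ is a bounded perturbation. Hence $e^{tL}$ preserves regular operators. We calculate with them and extend the estimates by density.

## 3. Exact Moment Equations

Now restore $\Delta$. The adjoint generator satisfies $L^*N=-2\kappa(N-\bar n)+i\lambda S(a-a^\dagger)\le-\kappa N+C\lambda^2$, so

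$$\langle N\rangle_t\le e^{-\kappa t}\langle N\rangle_0+C\lambda^2 .\tag{8}$$

Introduce the velocity and the distance from equilibrium,

$$v=L^*x=-(za+\bar za^\dagger),\qquad y=x+\frac{2\omega\lambda}{|z|^2}S .$$

Then $L^*v=-2\kappa v-|z|^2y$ and $L^*(\lambda Sx+\Delta M)=\lambda Sv$. The product rule reads

$$L^*(AA')=(L^*A)A'+AL^*A'+2\kappa(\bar n+1)[a^\dagger,A][A',a]+2\kappa\bar n[a,A][A',a^\dagger].$$

From it we obtain, for all parameter values,

$$L^*\big[v^2+|z|^2x^2+4\omega(\lambda Sx+\Delta M)\big]=-4\kappa(v^2-\nu|z|^2),\tag{9}$$

$$\tfrac12L^*\{y,v\}=v^2-\kappa\{y,v\}-|z|^2y^2-2\kappa^2\nu+\frac{2\omega\lambda\Delta}{|z|^2}\,i[M,S]\,v .\tag{10}$$

Take an initial operator $Y\ge0$ with $\mathrm{Tr}Y\le1$ and $\mathrm{Tr}NY\le\lambda^6$. Average both identities over $[T,T+\lambda^2]$. By Eq. (8), the left sides average to $O(1)$. Equation (9) gives $\overline{\langle v^2\rangle}\le C$. Equation (10) and the Cauchy–Schwarz inequality then give $\overline{\langle y^2\rangle}\le C\lambda\Delta$.

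The displaced photon number $N_S=(a+i\lambda S/z)^\dagger(a+i\lambda S/z)$ obeys $4N_S+2=y^2+(v+\kappa y)^2/\omega^2$. Consequently there is a time $t_*\in[T,T+\lambda^2]$ at which

$$\langle N_S\rangle_{t_*}\le C\delta\lambda^2 .\tag{11}$$

## 4. Time Evolution in the Adiabatic Picture

For small real $\xi$ there is an analytic unitary matrix $V(\xi)$ with $V(0)=1$ and $V^\dagger(S+\xi M)V=\mathrm{diag}\,e_k(\xi)$. It can be chosen so that $V^\dagger V'$ has zero diagonal [11]. Then $V'(0)_{kj}=M_{kj}/(s_j-s_k)$ for $k\ne j$.

Fix a smooth real function $f$ with $f(x)=1/x$ for $|x|\ge1$, and set $U(x)=V(\delta f(x))$. We have

$$U^\dagger aU=a+B,\qquad U^\dagger(\lambda Sx+\Delta M)U=\lambda Sx+E+\varphi(x)+Z(x).\tag{12}$$

Here $B=U^\dagger U'=-B^\dagger$, and $Z=\Delta(1-xf)U^\dagger MU$ vanishes for $|x|\ge1$. The diagonal matrices $E,\varphi$ are defined by $E_k+\varphi_k(x)=\lambda x[e_k(\delta f)-s_k]$ and $\varphi_k(x_k)=0$. Both are $O(\Delta)$. With $g(x)=(1+x^2)^{-1}$,

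$$\|\varphi'\|+\|Z\|\le C\Delta g,\qquad \|B\|\le C\delta g,\qquad \|U-1\|\le C\delta\sqrt g .\tag{13}$$

The same bounds hold for all derivatives of these functions.

In this picture the generator is $L_1+K$, where

$$L_1=L_0-i[E,\cdot],\qquad K=-i[\varphi+Z,\cdot]+\mathcal C_{a+B}-\mathcal C_a .\tag{14}$$

The matrix $E$ changes only the phases of off-diagonal blocks. Put $Y(t)=e^{tL_1}Y$. Duhamel's formula and the contractivity of $e^{tL}$ give

$$\|e^{tL}Y-Y(t)\|_1\le\|UYU^\dagger-Y\|_1+\|UY(t)U^\dagger-Y(t)\|_1+\int_0^t\|KY(u)\|_1du .\tag{15}$$

Write $Y=O_\beta(\epsilon)$ if, for every $m$,

$$\|(1+N)^mD(\beta)^\dagger YD(\beta)(1+N)^m\|_1\le C_m\epsilon .$$

Suppose a function of $x$ and each of its derivatives are bounded by $\epsilon$ times fixed polynomials in $|x-2\,\mathrm{Re}\,\beta|$. Multiplication by it then maps $O_\beta(1)$ to $O_\beta(\epsilon)$. This rule applies to Eq. (13) because $g(x)\le2g(x')[1+(x-x')^2]$.

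Let $Y=O_\beta(1)$ lie in the diagonal block $k$, with $|\beta|\le C\lambda$, and put $x(t)=2\,\mathrm{Re}\,\beta(t)$. Thermal damping keeps all moments bounded, so $Y(t)=O_{\beta(t)}(1)$. In the commutator with $\varphi$ we may subtract the number $\varphi_k(x(t))$. Each term containing $B$ has at most one factor $a$ or $a^\dagger$, which costs $C\lambda$. Hence $\|KY(t)\|_1\le C\Delta g(x(t))$, and

$$\|e^{tL}Y-e^{tL_0}Y\|_1\le C\delta\Big[\sqrt{g(x(0))}+\sqrt{g(x(t))}\Big]+C\Delta\int_0^tg(x(u))\,du .\tag{16}$$

Apply this to $Y=\Theta_{kj}$. The function $x(t)/\lambda$ is independent of $\lambda$, is analytic, and has a nonzero limit. It therefore has finitely many zeros. A zero is simple unless $\beta(t)=0$. In that case $\ddot x=-2\omega\lambda s_k\ne0$, so the zero is double. Simple zeros contribute $O(\lambda^{-1})$ to the integral, and double zeros contribute $O(\lambda^{-1/2})$. Accordingly, define

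$$\varepsilon=\begin{cases}\Delta/\lambda,&\text{if }(s_k-s_j)e^{-zt}\ne s_k\text{ for all }t\ge0,\ j\ne k,\\ \Delta/\sqrt\lambda,&\text{otherwise.}\end{cases}\tag{17}$$

The second case occurs for at most countably many ratios $\kappa/\omega$. Equations (7) and (16) yield

$$e^{TL}\Theta_{kj}=\Theta_k+O(\varepsilon).\tag{18}$$

Two further relations are proved in the Appendix. First, there is $c_1>0$ such that every $Y\ge0$ with $\mathrm{Tr}Y\le1$, supported on $N_S\le c_1\lambda^2$, satisfies

$$e^{TL}Y=PY+O(\delta).\tag{19}$$

Second, there are operators $\tilde\Theta_j$ of unit trace with

$$\tilde\Theta_j=\Theta_j+O_{\alpha_j}(\delta/\lambda),\qquad L\tilde\Theta_j=\sum_kW_{kj}\Theta_{kj}+O_{\alpha_j}(r/\lambda),\tag{20}$$

where

$$W_{kj}=\frac{\kappa\nu(\kappa^2+\omega^2)^4}{8\omega^4}\,\frac{|M_{kj}|^2}{s_j^4(s_j-s_k)^2}\,\frac{\Delta^2}{\lambda^6}\quad(k\ne j),\qquad W_{jj}=-\sum_{k\ne j}W_{kj}.\tag{21}$$

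## 5. Solution of the Master Equation

We work in the space with norm $\|Y\|_\Lambda=\|\Lambda Y\Lambda\|_1$, where $\Lambda=1+\lambda^{-3}\sqrt N$. It is spanned by the states of finite mean photon number. Operator norms may be tested on positive $Y$, at the cost of a factor 2. Equation (8) gives $\|e^{tL}\|_\Lambda\le C$, and clearly $\|P\|_\Lambda\le C$.

If $Y\ge0$, $\mathrm{Tr}Y\le1$ and $\mathrm{Tr}NY\le C\lambda^2$, the Cauchy–Schwarz inequality gives $\|\Lambda Y\Lambda-Y\|_1\le C\lambda^{-2}$. For such operators, distances in the two norms agree up to $C\lambda^{-2}$.

Put $t_1=2\lambda^2$, $t_0=t_1\ln\lambda$ and $\Phi=e^{t_1L}$. Equation (20) implies

$$\|e^{tL}\Theta_j-\Theta_j\|_\Lambda\le C(\delta/\lambda+rt)\le C\delta/\lambda,\qquad t\le t_0 .\tag{22}$$

Let $Y\ge0$ with $\|Y\|_\Lambda\le1$. At the time $t_*$ of Eq. (11), the weight outside $N_S\le c_1\lambda^2$ is $O(\delta)$. Projecting it away changes the operator by $O(\sqrt\delta)$. Now apply Eq. (19), and then Eq. (22) for the remaining time. It follows that $\Phi Y$ is within $C\sqrt\delta$ of a combination of the $\Theta_j$. Thus

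$$\|(1-P)\Phi\|_\Lambda\le C\sqrt\delta,\qquad \|\Phi P-P\|_\Lambda\le C\delta/\lambda .\tag{23}$$

The operator $P_1=P+P\Phi(1-P)$ is a projection of rank $d$ with norm at most $C$. Moreover,

$$\Phi-P_1=(1-P)\Phi+P(\Phi P-P)=O(\sqrt\delta).$$

Let $Q$ be the Riesz projection of $\Phi$ for the circle $|\zeta-1|=1/2$. For small $\delta$ we have $Q=P_1+O(\sqrt\delta)$. Hence $Q$ has rank $d$ and $\|\Phi(1-Q)\|_\Lambda\le1/e$. Since $Q$ commutes with $e^{tL}$,

$$\|e^{tL}(1-Q)\|_\Lambda\le Ce^{-t/t_1}.\tag{24}$$

In particular $Q$ preserves the trace. Also, by Eq. (22),

$$(1-Q)\Theta_j=[1-\Phi(1-Q)]^{-1}(1-Q)(1-\Phi)\Theta_j=O(\delta/\lambda).$$

The operators $\Psi_j=Q\tilde\Theta_j=\Theta_j+O(\delta/\lambda)$ therefore have unit trace and form a basis of the range of $Q$.

Write $QY=\sum_k\ell_k(Y)\Psi_k$, so that $|\ell_k(Y)|\le C\|Y\|_\Lambda$. In this basis $L$ has the matrix $G_{kj}=\ell_k(L\tilde\Theta_j)$. Its columns sum to zero, and $G=O(r)$ by Eq. (20). Since $rt_0\le C/\lambda$, Eq. (24) gives

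$$\ell_k(Y)=p_k(e^{t_0L}Y)+O(\lambda^{-1})\|Y\|_\Lambda .\tag{25}$$

Inserting Eq. (20), and then using Eqs. (18) and (22), we find

$$G_{kj}=\sum_lW_{lj}\,p_k(e^{t_0L}\Theta_{lj})+O(r/\lambda)=W_{kj}+O(\varepsilon r).\tag{26}$$

The matrix $W/r$ is a fixed irreducible Markov generator. By Eq. (21), $W_{kj}s_j^4$ is symmetric. Hence $W$ is diagonalizable, its null vector is $(s_j^4)$, and its other eigenvalues are negative.

For small $\varepsilon$, the eigenvalues of $G$ differ from those of $W$ by $O(\varepsilon r)$, and the normalized null vectors differ by $O(\varepsilon)$. On vectors with zero sum, $\|e^{tG}\|\le Ce^{-crt}$. Since $G-W$ maps into these vectors, Duhamel's formula gives $\sup_t\|e^{tG}-e^{tW}\|\le C\varepsilon$.

Together with Eq. (24), this shows that all states of finite photon number converge to one limit. Density and contractivity extend this to all states. We have reached the main result.

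**Main result.** *Under the assumptions of Sec. 2, there is $\varepsilon_0>0$ such that the following holds whenever $\varepsilon\le\varepsilon_0$. Equation (1) has a unique stationary state, which attracts every state, and*

$$\rho_\infty=\frac{\sum_js_j^4\,|j\rangle\langle j|\otimes\vartheta(\alpha_j)}{\sum_js_j^4}+O(\varepsilon).\tag{27}$$

*On the span of the states of finite mean photon number, $L$ has $d$ eigenvalues within $C\varepsilon r$ of those of $W$. The rest of its spectrum has real part at most $-1/(2\lambda^2)$. Its gap $\Gamma$ and the gap $\Gamma_W$ of $W$ satisfy*

$$\Gamma=\Gamma_W\,[1+O(\varepsilon)].\tag{28}$$

*For every initial state with $\langle N\rangle\le\lambda^6$, uniformly for $t\ge t_0$,*

$$\rho(t)=\sum_j(e^{tW}p)_j\,\Theta_j+O(\varepsilon),\qquad p_j=p_j(\rho(t_0)).\tag{29}$$

The weights in Eq. (27) do not depend on $M$, $\omega$, $\kappa$ or the temperature. For the Dicke model with half-integer spin, $S=J_x$ and $M=J_z$, the level $J_x=m$ has weight proportional to $m^4$.

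For a fixed regular initial state we can also include early times. Its diagonal blocks are $O_0(1)$, and the path starting from $\beta=0$ has one double zero. For $t\le T$, Eq. (16) bounds their error by $C\Delta/\sqrt\lambda$. For the off-diagonal blocks, Duhamel's formula with the perturbation $\Delta[M,\cdot]$ and Eq. (6) give $C\Delta\lambda^{-2/3}$. For $t\ge T$ we use Eq. (7) and the evolution of the $\Psi_j$. With $p_j=p_j(\rho(0))$, we obtain, uniformly for all $t\ge0$,

$$\rho(t)=e^{tL_0}\rho(0)+\sum_j\big[(e^{tW}-1)p\big]_j\Theta_j+O(\Delta/\sqrt\lambda).\tag{30}$$

Here the constant also depends on the moments of $\rho(0)$. The first term is the degenerate solution (3). The second becomes of order one at times of order $\lambda^6/\Delta^2$.

## 6. Wigner Function for the Two-Level Atom

For $S=\sigma_x$ and $M=\sigma_z$, Eqs. (21) and (28) give

$$\Gamma=\Gamma_0[1+O(\varepsilon)],\qquad \Gamma_0=\frac{\kappa(2\bar n+1)(\kappa^2+\omega^2)^4}{16\,\omega^4}\,\frac{\Delta^2}{\lambda^6}.\tag{31}$$

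Here $\varepsilon=\Delta/\lambda$ unless $\kappa/\omega=\ln2/(2\pi n)$ for a positive integer $n$.

Let the field start in a fixed coherent state $|\alpha_0\rangle$, and the atom in any state with $\langle\sigma_x\rangle=m_0$. The Wigner function $\mathcal W(\alpha)=2\,\mathrm{Tr}[\rho D(\alpha)(-1)^ND(\alpha)^\dagger]$ is continuous in trace norm, uniformly in $\alpha$. In Eq. (30), $e^{tW}-1$ is $O(rT)$ before time $T$, and the field transient is $O(1/\lambda)$ afterwards. Therefore, uniformly in $\alpha$ and $t$,

$$\mathcal W(\alpha,t)=\sum_\pm\frac{1\pm m_0e^{-\Gamma_0t}}{\nu(t)}\exp\left[-\frac{2|\alpha-\alpha_\pm(t)|^2}{\nu(t)}\right]+O(\Delta/\sqrt\lambda),\tag{32}$$

where $\nu(t)=1+2\bar n(1-e^{-2\kappa t})$ and $\alpha_\pm(t)=\alpha_0e^{-zt}\mp i\lambda(1-e^{-zt})/z$.

The two peaks forget $\alpha_0$ at the rate $\kappa$, as found in [2]. Their weights forget the atomic state only at the rate $\Gamma_0$.

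## 7. Relaxation Rate for Splitting Proportional to Coupling

Keep the two-level atom and assume $e^{-2\pi\kappa/\omega}<1/2$. Fix $\delta\le\varepsilon_0$ and let $\lambda\to\infty$. The nonzero eigenvalue of $G$ is $-(G_{-+}+G_{+-})$. Parity symmetry, Eq. (22) and the first equality in Eq. (26) give

$$\Gamma/\Gamma_0=p_-(e^{t_0L}\Theta_{-+})+O(\lambda^{-1}).\tag{33}$$

We evaluate this probability by following a Gaussian packet. If its atomic label is $s=\pm1$, its centre $q=x/\lambda$ obeys $\ddot q+2\kappa\dot q+|z|^2q=-2\omega s$. Put $q_*=2\omega/|z|^2$. The branch that changes its label at every zero solves

$$\ddot q+2\kappa\dot q+|z|^2q=-2\omega\,\mathrm{sgn}\,q,\qquad q(0)=-q_*,\quad\dot q(0)=0 .\tag{34}$$

After each turning point it moves monotonically through zero. Denote its speed at the $n$th zero by $u_n>0$.

The quantity $\dot q^2+|z|^2(|q|+q_*)^2$ is nonincreasing, so each turning point lies within $2q_*$ of the current equilibrium. If the label is kept at a zero, the next turning point on the same side lies within $2q_*e^{-2\pi\kappa/\omega}<q_*$ of equilibrium. Such a packet never returns to zero.

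Let $t_c$ be the time of the $n$th zero, put $t=t_c+\tau/\lambda$, and fix a large $R$. Outside the windows $|\tau|\le R$, Eq. (16) shows that a packet follows $L_0$ with error $O(1/R)+o(1)$.

Inside a window, displace by $\beta(t)$. The generator becomes $\mathcal C_a-i[\lambda(\sigma_x-s)(x+x(t))+\Delta\sigma_z,\cdot]$, with $x(t)=-su_n\tau+o(1)$. By Duhamel's formula, the evolution in $\tau$ converges on the packet to that generated by

$$2(u_n\tau-sx)\,|{-s}\rangle\langle-s|+\delta\sigma_z .$$

For each $x$ this is the Landau–Zener problem, whose asymptotic solution is known [14]. As $R\to\infty$, the amplitudes to keep and to change the label are

$$\sqrt{P_n}+o(1),\qquad \sqrt{1-P_n}\;e^{2isRx-ix^2/u_n}+o(1),\qquad P_n=e^{-\pi\delta^2/u_n},\tag{35}$$

up to phases independent of $x$. Dominated convergence turns this into a trace-norm statement for the packet. Both outgoing diagonal blocks are Gaussian packets whose limiting covariances do not depend on $R$. The centre of the second is shifted by $O(R)$, which does not change its limiting path $q(t)$. Equation (16) thus applies to them with constants independent of $R$.

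The packet that keeps its label ends at $\Theta_s$, and stays there until $t_0$ by Eq. (22). Let $0\le A\le1$ be the Heisenberg observable for finding the label $-s$ at $t_0$. Its expectation in that packet is $O(1/R)+o(1)$. By the Cauchy–Schwarz inequality, the interference between the two outgoing packets therefore contributes nothing in the limit.

The incoming label is $-$ exactly when $n$ is odd. Iterate through $m$ zeros, bounding the final probability for the remaining branch between 0 and 1. Letting $\lambda\to\infty$, then $R\to\infty$, then $m\to\infty$, we obtain

$$F(\delta)\le\liminf_{\lambda\to\infty}\frac\Gamma{\Gamma_0}\le\limsup_{\lambda\to\infty}\frac\Gamma{\Gamma_0}\le F(\delta)+\prod_{n\ge1}(1-P_n),\qquad F(\delta)=\sum_{n\ \mathrm{odd}}P_n\prod_{l<n}(1-P_l).\tag{36}$$

Since $1-P_n\le\pi\delta^2/u_n$, the infinite product is smaller than every power of $\delta$. Equation (36) thus determines the gap to all orders in $\Delta/\lambda$. In particular, both limits equal $1-\pi\delta^2/u_1+O(\delta^4)$. The law $\Gamma\sim\Gamma_0$ therefore fails when $\Delta/\lambda$ is a small positive constant.

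## 8. Conclusions

We have extended the solution of the damped model from a degenerate two-level atom at zero temperature to a multilevel atom with nonzero splitting at any temperature. The extension is asymptotic in the coupling, with errors uniform in time. It gives the quartic law (27), the algebraic gap (28) and (31), and the Landau–Zener correction (36). Coupling operators with zero or repeated eigenvalues, and splittings beyond a small multiple of $\lambda$, are not covered.

## Appendix

**Proof of Eq. (19).** Take expectations in the positive operator $Y(t)=e^{tL_1}Y$. By Eq. (3), in each diagonal block $y$ is distributed as $e^{-\kappa t}X$ plus an independent centred Gaussian of variance at most $\nu$. Here $X$ is a quadrature of $a-\alpha_k$, measured in $Y$.

On the support of $Y$, the operator $X^m$ has norm at most $(2\sqrt{c_1\lambda^2+m})^m$. With $m=\lfloor c_1\lambda^2\rfloor$, Markov's inequality gives

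$$\mathrm{Prob}(|X|>6\sqrt{c_1}\lambda)\le(2/9)^m .$$

Choose $c_1$ so that $7\sqrt{c_1}\lambda\le\frac12\min_k|x_k|$. Then $|y|\le\frac12\min_k|x_k|$ except with probability $Ce^{-c\lambda^2}$. Also $\langle y^2\rangle\le C(1+\lambda^2e^{-2\kappa t})$ and $\langle N^2\rangle\le C\lambda^4$. Equation (13) and $\varphi_k(x_k)=0$ now give

$$\langle g^4\rangle\le C\lambda^{-8},\qquad \langle\varphi^2\rangle^{1/2}\le C\Delta\lambda^{-2}(1+\lambda e^{-\kappa t}).$$

Every term of $KY(t)$ has the form $A_1Y(t)A_2^\dagger$, with trace norm at most $\langle A_1^\dagger A_1\rangle^{1/2}\langle A_2^\dagger A_2\rangle^{1/2}$. Write $a^\#$ for $a$ or $a^\dagger$. Up to order and constant factors, the pairs $(A_1,A_2)$ are

$$(\varphi,1),\ (Z,1),\ (B',1),\ (B^2,1),\ (B,B),\ (B,a^\#),\ (Ba^\#,1).$$

For the last pair, commuting $g^2$ to the left gives

$$\langle a^{\#\dagger}g^2a^\#\rangle\le C\langle g^4\rangle^{1/2}\langle(1+N)^2\rangle^{1/2}\le C\lambda^{-2}.$$

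The other pairs are bounded directly by Eq. (13). Hence $\|KY(t)\|_1\le C\Delta\lambda^{-2}(1+\lambda e^{-\kappa t})$, whose integral over $[0,T]$ is $O(\delta)$. Equations (15) and (7) give Eq. (19).

**Proof of Eq. (20).** Fix $j$, put $b=a-\alpha_j$, and let $O$ mean $O_{\alpha_j}$. Direct expansion gives $\mathcal C_a=\mathcal C_b+i\lambda s_j[x,\cdot]$. Since $B+B^\dagger=0$, the same identity relates $\mathcal C_{a+B}$ and $\mathcal C_{b+B}$. Therefore

$$L_1+K=\mathcal A+\mathcal B-i[Z,\cdot],\qquad \mathcal A=\mathcal C_b-i[\lambda(S-s_j)x+E+\varphi,\cdot],\qquad \mathcal B=\mathcal C_{b+B}-\mathcal C_b .$$

On operators of class $O(1)$, the factor $Z$ is smaller than every power of $1/\lambda$. The map $\mathcal B$ gains a factor $\delta\lambda^{-2}=\sqrt r$, and $\varphi_j$ gains a factor $\Delta\lambda^{-2}=\delta/\lambda$. Note also that $r/\lambda\ge\lambda^{-7}$.

On traceless operators, $\mathcal C_b^{-1}=-\int_0^\infty e^{t\mathcal C_b}dt$ preserves the class $O(1)$. Indeed, the trace norm decays exponentially by Eq. (5), while all moment norms stay bounded. Splitting at photon number $e^{ct}$, with $c$ small for the given norm, shows that each moment norm also decays exponentially.

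In the block $jj$ we have $\mathcal A=\mathcal C_b-i[\varphi_j,\cdot]$. Define

$$Y_0=\sum_{n=0}^6\big(\mathcal C_b^{-1}\,i[\varphi_j,\cdot]\big)^n\Theta_j=\Theta_j+O(\delta/\lambda).$$

This has unit trace. The sum telescopes under $\mathcal A$, giving $\mathcal AY_0=O(\lambda^{-7})$.

In a block $kl$ with $k\ne l$, $\mathcal A$ is the scalar $-i\lambda(s_k-s_l)x_j$, of order $\lambda^2$, plus a map costing at most a factor $\lambda$. Five terms of the Neumann series give an off-diagonal operator $Y_1=O(\sqrt r\,\lambda^{-2})$ with

$$\mathcal AY_1=-(\mathcal BY_0)_{\rm off}+O(\lambda^{-7}).$$

Since $\mathcal BY_1=O(r\lambda^{-2})$, we have

$$(L_1+K)(Y_0+Y_1)=(\mathcal BY_0)_{\rm diag}+O(r/\lambda).$$

The matrix $B$ has zero diagonal, so only the terms quadratic in $B$ contribute to the diagonal blocks. These terms are

$$-i\omega[B^\dagger B,Y_0]+\kappa\nu\big(2BY_0B^\dagger-\{B^\dagger B,Y_0\}\big).$$

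Multiplication by $B(x)-B(x_j)$ gains a factor $\sqrt r/\lambda$, because $B'=O(\delta|x|^{-3})$ for $|x|\ge1$. With error $O(r/\lambda)$ we may thus replace $Y_0$ by $\Theta_j$ and $B(x)$ by $B(x_j)$. The diagonal part becomes

$$2\kappa\nu\sum_{k\ne j}|B(x_j)_{kj}|^2(\Theta_{kj}-\Theta_j),\qquad B(x_j)_{kj}=-\frac\delta{x_j^2}\left[\frac{M_{kj}}{s_j-s_k}+O(\delta/\lambda)\right].$$

Substituting $x_j$ from Eq. (4) gives the rates (21). Finally set $\tilde\Theta_j=U(Y_0+Y_1)U^\dagger$. Multiplication by $U-1$ gains a factor $\delta/\lambda$, which proves Eq. (20).

## References

[1] M.-J. Hwang, P. Rabl and M. B. Plenio, Phys. Rev. A **97**, 013825 (2018).

[2] S. M. Ashrafi and M. R. Bazrafkan, arXiv:1402.2556.

[3] P. Lougovski, F. Casagrande, A. Lulli and E. Solano, Phys. Rev. A **76**, 033802 (2007); M. Bina et al., Eur. Phys. J. Spec. Top. **203**, 207 (2012).

[4] A. Vaaranta, M. Cattaneo and P. Muratore-Ginanneschi, arXiv:2411.18310.

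[5] D.-W. Xiao and C. Chen, arXiv:2511.21508.

[6] D. De Bernardis, arXiv:2304.11191.

[7] D. Holst, P. Potts and P. Samuelsson, arXiv:2610.06417.

[8] A. Trushechkin, arXiv:2109.01888.

[9] S. Marcantoni and M. Merkli, arXiv:2411.06817; arXiv:2606.16634.

[10] M. Könenberg, M. Merkli and H. Song, Commun. Math. Phys. **336**, 261 (2015).

[11] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966).

[12] K. Macieszczak, M. Guţă, I. Lesanovsky and J. P. Garrahan, Phys. Rev. Lett. **116**, 240404 (2016).

[13] H.-Y. Fan and Y. Fan, Phys. Lett. A **246**, 242 (1998).

[14] C. Zener, Proc. R. Soc. A **137**, 696 (1932); N. V. Vitanov and B. M. Garraway, Phys. Rev. A **53**, 4288 (1996).
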